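\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cl}{c^{\operatorname{link}}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\zp}{\mathfrak{p}}
\newcommand{\zq}{\mathfrak{q}}
\newcommand{\HMb}{\overline{HM}_\bullet}

\title{Transverse knotted Reeb dynamics and the ECH linking spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

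\begin{document}
\maketitle

\begin{abstract}
We show that the ECH linking spectrum of any transverse knot $b$ in the tight three-sphere, with any positive rotation number, is that of the standard unknot translated by $(\slk(b)+1)/2$, up to a bounded shift of the index. This proves a Weyl law conjectured by Nelson and Weiler, and identifies its second term. For positive torus knots we compute the spectrum exactly, for all positive rotation numbers and in all gradings. We also prove sharp two-sided inequalities between the actions and linking numbers of Reeb orbits, for every contact form on a closed three-manifold. For an irrational elliptic orbit, they remove the volume hypothesis from the action-linking bound of Nelson and Weiler and give the optimal constant.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the filtration of embedded contact homology (ECH) by linking with a Reeb orbit, and the relation between action and linking for Reeb flows in dimension three. Hutchings introduced the filtration in \cite{HuMAC} and computed it for the standard unknot. Nelson and Weiler \cite{NW} computed it for the positive torus knot $T(p,q)$ with rotation number $pq$, and with rotation number $pq+\delta$ in a finite range of gradings depending on $\delta$. They deduced an action-linking bound under a hypothesis on the contact volume, and they conjectured a Weyl law for arbitrary transverse knots.

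We prove this conjecture, and we determine the filtration levels of $T(p,q)$ for every positive rotation number. By a separate argument we obtain the sharp action-linking bound for all knot types, with no hypothesis on the volume.

\subsection{Overview of embedded contact homology}

Let $\lambda$ be a contact form on a closed three-manifold $Y$, with Reeb vector field $R$, kernel $\xi$, and volume $\vol(\lambda)=\int_Y\lambda\wedge d\lambda$. Let $\cP(\lambda)$ be the set of simple Reeb orbits. A \emph{Reeb current} is a finite product $\alpha=\prod\alpha_i^{m_i}$ of simple orbits, and its action is $\A(\alpha)=\sum m_i\int_{\alpha_i}\lambda$.

For nondegenerate $\lambda$, the complex $ECC(Y,\lambda)$ is generated over $\Z/2$ by the Reeb currents in which no hyperbolic orbit is repeated. Its differential counts holomorphic currents in $\R\times Y$ of ECH index one. The chain map $U$ counts those of index two through a generic base point; see \cite{lecture}. Taubes \cite{Ta} identifies the homology in the class $\Gamma\in H_1(Y)$, together with $U$, with monopole Floer cohomology $\widehat{HM}^{-*}$ in a spin-c structure whose Chern class is $c_1(\xi)+2\operatorname{PD}(\Gamma)$.

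Let $X$ be an exact symplectic cobordism with nondegenerate positive and negative boundaries $(Y_\pm,\lambda_\pm)$. The monopole cobordism map, summed over spin-c structures, defines $\Phi_X:ECH(Y_+)\to ECH(Y_-)$. We use two of its properties.
\begin{itemize}
\item[(E1)] \cite[Thm.~1.9]{HT} Let $J$ be any compatible almost complex structure on the completion $\overline X$ which is $\lambda_\pm$-compatible and generic on the ends. For every cycle $x$, the class $\Phi_X[x]$ is represented by a cycle each of whose generators is joined to a generator of $x$ by a broken $J$-holomorphic curve.
\item[(E2)] \cite[Thm.~2.3]{qech} We have $\Phi_X[\emptyset]=[\emptyset]$. If $X$ is connected, then $\Phi_XU_+=U_-\Phi_X$, where $U_\pm$ is the $U$ map of any component of $Y_\pm$.
\end{itemize}

The group $ECH(S^3,\xi_{std})$ has a basis $\zeta_0=[\emptyset],\zeta_1,\dots$, where $\zeta_k$ has degree $2k$ and $U\zeta_{k+1}=\zeta_k$. Given a transverse knot $b$ and an irrational number $\theta$, choose a nondegenerate contact form for which $b$ is an elliptic orbit with rotation number $\theta$ in the Seifert framing. The \emph{knot filtration} is
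\[
\F(b^m\gamma)=m\theta+\ell(\gamma,b),
\]
where $\gamma$ does not contain $b$ and $\ell$ is the linking number. The \emph{linking spectrum} $\cl_k(b,\theta)\in[-\infty,\infty)$ is the infimum of those $K$ for which $\zeta_k$ is represented by a cycle whose generators all have $\F\le K$. It depends only on $b$, $\theta$ and $k$ by \cite[Thm.~5.3]{HuMAC}, and it is nondecreasing in $\theta$.

For rational $\theta$ we define $\cl_k(b,\theta)$ as the limit from the right. The Morse--Bott definition of \cite[\S6.3]{NW} lies between the two one-sided limits. Our formulas and bounds are continuous in $\theta>0$, so they hold for that definition too.

\subsection{Knot filtered ECH of $(S^3,\xi_{std})$}

For $a,a'>0$, let $N_0(a,a')\le N_1(a,a')\le\cdots$ be the sequence $N(a,a')$ of nonnegative integer combinations of $a$ and $a'$, listed with repetitions. For the standard unknot, $\cl_k=N_k(1,\theta)$ by \cite[Prop.~5.5]{HuMAC}. Our main theorem compares every transverse knot with this one.

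\begin{theorem}\label{thm:main}
Let $b$ be a transverse knot in $(S^3,\xi_{std})$ and let $\sigma=(\slk(b)+1)/2$. There is an integer $k_0$, depending only on the smooth knot type of $b$, such that for every $\theta>0$,
\[
\sigma+N_{k-k_0}(1,\theta)\ \le\ \cl_k(b,\theta)\ \le\ \sigma+N_k(1,\theta).
\]
The lower bound holds for $k\ge k_0$ and the upper bound for all $k\ge0$. If $\theta<0$, then $\cl_k(b,\theta)=-\infty$ for all $k$.
\end{theorem}

\begin{corollary}\label{cor:weyl}
For every transverse knot $b$ and every $\theta>0$ we have $\cl_k(b,\theta)=\sqrt{2k\theta}+O(1)$, and hence
\[
\lim_{k\to\infty}\frac{\cl_k(b,\theta)^2}{2k}=\theta.
\]
If $\theta$ is irrational, then $\cl_k(b,\theta)=\sqrt{2k\theta}+\frac12(\slk(b)-\theta)+o(1)$.
\end{corollary}

The limit is the conjecture of \cite[Rem.~1.6]{NW}. The last statement of Theorem \ref{thm:main} shows that negative rotation numbers have to be excluded from it.

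For torus knots there is an exact formula. Let $p,q\ge2$ be coprime and put $g=(p-1)(q-1)/2$. Let $\cS(x)$ be the number of elements of the semigroup $\langle p,q\rangle\subset\Z_{\ge0}$ which are at most $x$. For integers $M\ge0$, set
\[
G_M(K)=\cS(K-M\theta)+\sum_{m=0}^{M-1}\bigl(\lfloor K-m\theta\rfloor+1-g\bigr).
\]

\begin{theorem}\label{thm:torus}
Let $b$ be the standard transverse $T(p,q)$, with $\slk(b)=2g-1$. For every $\theta>0$ and every $K$,
\[
\#\{k\ge0\mid\cl_k(b,\theta)\le K\}=\max_{M\ge0}G_M(K).
\]
In particular, if $\theta\ge2g-1$, then the linking spectrum lists the numbers $s+m\theta$, for $s\in\langle p,q\rangle$ and $m\in\Z_{\ge0}$, in nondecreasing order with repetitions.
\end{theorem}

Taking $\theta=pq+\delta$ recovers the thresholds of \cite[Thm.~1.4]{NW}. For the trefoil and $\theta<1$ the theorem gives $\cl_k=1+N_{k-1}(1,\theta)$ for $k\ge1$, so the shift $k_0$ in Theorem \ref{thm:main} is needed.

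\subsection{Applications to Reeb dynamics}

Let $B=b_1\cup\dots\cup b_d$ be a link of simple Reeb orbits, of any type, and let $y\in H^1(Y\setminus B;\R)$. For an orbit $\gamma$ disjoint from $B$, write $y(\gamma)$ for the pairing. If $b_i$ has meridian $\mu_i$, and rotation number $\theta_i$ with respect to a longitude $l_i$, put $y(b_i)=y(l_i)+\theta_i\,y(\mu_i)$. This does not depend on $l_i$.

\begin{theorem}\label{thm:link}
For every contact form $\lambda$ on a closed connected three-manifold, and all $B$ and $y$ as above,
\[
\inf_{\gamma\in\cP(\lambda)}\frac{y(\gamma)}{\A(\gamma)}\ \le\ \frac{\sum_iy(\mu_i)\A(b_i)}{\vol(\lambda)}\ \le\ \sup_{\gamma\in\cP(\lambda)}\frac{y(\gamma)}{\A(\gamma)}.
\]
\end{theorem}

When the link is a single irrational elliptic orbit, as in \cite{NW}, that orbit can be left out of the infimum and the supremum.

\begin{theorem}\label{thm:elliptic}
Let $\lambda$ be a contact form of volume $V$ on a closed connected three-manifold. Let $b$ be a simple elliptic orbit of action $T$ bounding a Seifert surface $\Sigma$, with irrational rotation number $\theta$ in the Seifert framing. Write $\ell(\gamma,b)=\gamma\cdot\Sigma$. Then both $T/V$ and $\theta/T$ lie in the interval
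\[
\left[\ \inf_{\gamma\in\cP(\lambda)\setminus\{b\}}\frac{\ell(\gamma,b)}{\A(\gamma)},\ \sup_{\gamma\in\cP(\lambda)\setminus\{b\}}\frac{\ell(\gamma,b)}{\A(\gamma)}\ \right].
\]
\end{theorem}

The constants are optimal, since for an irrational ellipsoid this interval is a point. If $T=1$ and $\theta>0$, we obtain
\begin{equation}\label{eq:NW}
\inf\left\{\frac{\A(\gamma)}{\ell(\gamma,b)}\ \middle|\ \gamma\ne b,\ \ell(\gamma,b)>0\right\}\le\min\left(V,\frac1\theta\right)\le\sqrt{\frac V\theta}.
\end{equation}
For $b=T(p,q)$ and $\theta>pq$, the bound in \cite[Thm.~1.8]{NW} is $\sqrt{V/pq}$, and it assumes $V<pq/\theta^2$. The bound $\sqrt{V/\theta}$ is asked for in \cite[Rem.~1.9]{NW} under the assumption $V<1/\theta$. Inequality \eqref{eq:NW} needs neither assumption.

\begin{remark}
Three things are left open. The linking spectrum describes the image of knot filtered ECH in ECH, and we do not compute the kernel. For a general knot we do not determine $\cl_k$ within the bounds of Theorem \ref{thm:main}. When $b$ is hyperbolic or has rational rotation number, Theorem \ref{thm:link} gives the upper or the lower half of the conclusion about $T/V$ in Theorem \ref{thm:elliptic}, according as $\theta V<T^2$ or $\theta V>T^2$, and we do not prove the other half.
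\end{remark}

\subsubsection*{Related results}

For $C^\infty$-generic contact forms, inequalities as in Theorem \ref{thm:link} follow from Irie's equidistribution theorem \cite{Irie} by work of Bechara Senior, Hryniewicz and Salom\~ao \cite{BHS}. Without genericity, the closest result is due to Hutchings \cite{freq}. He proved the right-hand inequality when $y$ is dual to a surface transverse to the flow and the flow is a rigid rotation near each boundary orbit, and he asked whether the second hypothesis can be removed. Theorem \ref{thm:link} removes both, and adds the left-hand inequality. We follow his strategy of deforming the action by a multiple of $y$ and applying the Weyl law.

For maps of the disk, Bramham and Pirnapasov \cite{BP} removed the hypothesis on the Calabi invariant from the main theorem of \cite{HuMAC}, and the closure of the set of mean actions is studied in \cite{ACPS}. The interval between the two numbers in Theorem \ref{thm:elliptic} appears as a twist interval for the isosceles three-body problem in \cite{HLOQS}.

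\subsubsection*{Outline}

In \S\ref{s:cob} we remove an ellipsoid from a symplectic cobordism, as in the theory of ECH capacities \cite{qech}, to compare different knots and rotation numbers. In \S\ref{s:torus} we prove Theorem \ref{thm:torus}, using lattice counts modeled on those for toric domains \cite{concave,beyond}. In \S\ref{s:knots} we prove Theorem \ref{thm:main}. The upper bound descends from torus knots by crossing changes. The lower bound comes from a cobordism, with overtwisted negative end, in which $b$ bounds a symplectic disk. The dynamical results are proved in \S\ref{s:dyn}, which is independent of \S\ref{s:cob}--\ref{s:knots}.

\section{Cobordisms and the knot filtration}\label{s:cob}

\subsection{Positivity of intersections}

Let $X$ be as in (E1). Let $S\subset\overline X$ be a connected, properly embedded symplectic surface whose ends are half-cylinders over distinct simple elliptic orbits $b_i^\pm\subset Y_\pm$. Choose framings $\tau$ of these orbits. Let $\theta_i^\pm$ be the rotation numbers, and let $S^\tau$ be a small pushoff of $S$ which follows $\tau$ on the ends. For a relative homology class $Z$ from $\alpha$ to $\beta$, define
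\[
Z\bullet S=Z\cdot S^\tau+\sum_im_i\theta_i^+-\sum_jn_j\theta_j^-,
\]
where $m_i$ is the multiplicity of $b_i^+$ in $\alpha$ and $n_j$ is that of $b_j^-$ in $\beta$. This is additive in $Z$. The next lemma extends the argument of \cite[Lem.~5.1, Thm.~5.3]{HuMAC}.

\begin{lemma}\label{lem:pos}
Suppose that $S\bullet S\ge0$. For every cycle $x$, the class $\Phi_X[x]$ is represented by a cycle each of whose generators is joined to a generator of $x$ by a class $Z$ with $Z\bullet S\ge0$.
\end{lemma}

\begin{proof}
Choose $J$ in (E1) so that $S$ is holomorphic. Let $C\ne S$ be an irreducible somewhere injective curve in $\overline X$. By \cite{HWZ}, an end of $C$ at the $d$-fold cover of $b_i^\pm$ winds around $b_i^\pm$ at most $\lfloor d\theta_i^+\rfloor$ times if it is positive, and at least $\lceil d\theta_i^-\rceil$ times if it is negative. The algebraic count of $C\cap S$ is $C\cdot S^\tau$, plus the windings of the positive ends, minus those of the negative ends. Hence $C\bullet S\ge\#(C\cap S)\ge0$.

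The same argument applies in the symplectization levels, with $S$ replaced by each $\R\times b_i^\pm$; there the trivial cylinders contribute zero. Covers of $S$ contribute nonnegatively by hypothesis. Now sum over the components of the broken curve given by (E1).
\end{proof}

To apply the lemma, it suffices that the ends of $S$ be Liouville invariant cylinders over transverse knots. Any contact forms for which these knots are elliptic orbits can then be realized, after scaling, by hypersurfaces in the ends of $\overline X$. Scaling does not affect the knot filtration.

\subsection{Removing an ellipsoid}

\begin{proposition}\label{prop:ell}
Let $\theta_\pm$ be irrational and let $j,k\ge0$.
\begin{enumerate}
\item[(i)] If $\theta_+>\theta_-$, then $\cl_{k+j}(b,\theta_+)\ge\cl_k(b,\theta_-)+N_j(1,\theta_+-\theta_-)$.
\item[(ii)] Suppose that the symplectization of $(S^3,\xi_{std})$ contains an immersed symplectic cylinder, with cylindrical ends on $b_\pm$, whose only double point is transverse and positive. If $\theta_+>\theta_-+4$, then $\cl_{k+j}(b_+,\theta_+)\ge\cl_k(b_-,\theta_-)+2N_j(1,1)$.
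\end{enumerate}
\end{proposition}

\begin{proof}
In case (i), put $b_\pm=b$, take the cylinder $\R\times b$, and choose a Darboux chart in which it is the line $z_2=0$. In case (ii), make the two branches symplectically orthogonal by a local isotopy \cite[Lem.~2.3]{Gompf}, and choose a Darboux chart in which they are the two coordinate lines.

For irrational $a>0$, remove a small ellipsoid $E=\{\pi|z_1|^2/a+\pi|z_2|^2<\varepsilon\}$. After an exact change of the Liouville form near $E$, we have an exact cobordism $X$ with positive boundary $S^3$ and negative boundary $S^3\sqcup\partial E$. It contains a surface $S$ as above.

The simple orbits $\gamma_1,\gamma_2$ of $\partial E$ have rotation numbers $a$ and $1/a$, and they link once. The complex of $\partial E$ has a single generator $\epsilon_j=\gamma_1^m\gamma_2^n$ in degree $2j$, and $ma+n=N_j(1,a)$. Let $Z$ run from $\alpha$ to $\beta\otimes\gamma_1^m\gamma_2^n$. Capping off $Z$ and $S^\tau$ by disks in $E$, and expressing the total intersection number through linking numbers, we find
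\[
Z\bullet S=\F(\alpha)-\F(\beta)-\kappa\,(ma+n),
\]
where $\kappa=1$ in case (i) and $\kappa=1+1/a$ in case (ii). In particular $S\bullet S$ equals $\theta_+-\theta_--a$ in case (i), and $\theta_+-\theta_--(2+a+1/a)$ in case (ii). It is nonnegative if $a\le\theta_+-\theta_-$, respectively if $a$ is close to $1$.

Let $x$ represent $\zeta_{k+j}$. Write the cycle from Lemma \ref{lem:pos} as $\sum_ix_i\otimes\epsilon_i$, so that each $x_i$ is a cycle. By (E2), $(U^k\otimes U^j)\Phi_X\zeta_{k+j}=\zeta_0\otimes\zeta_0$. Thus the degree $2k$ part of $x_j$ represents $\zeta_k$, and it has a generator $\beta$ with $\F(\beta)\ge\cl_k(b_-,\theta_-)$. So some generator $\alpha$ of $x$ satisfies
\[
\F(\alpha)\ge\cl_k(b_-,\theta_-)+\kappa N_j(1,a).
\]
Let $a$ tend to $\theta_+-\theta_-$ in case (i), and to $1$ in case (ii).
\end{proof}

\section{Reeb currents of twisted $T(p,q)$ fibrations}\label{s:torus}

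Throughout this section $b=T(p,q)$. The semigroup $\langle p,q\rangle$ omits $g$ positive integers, the largest being $2g-1$. Hence
\begin{equation}\label{eq:gaps}
\cS(x)\ge\lfloor x\rfloor+1-g,\quad\text{with equality if }x\ge2g-1.
\end{equation}
The number of terms of $N(p,q)$ which are at most $x$ is $\Pi(x)=\sum_{j\ge0}\cS(x-jpq)$. We write $\cS^<$ and $\Pi^<$ for the counts with strict inequality.

\subsection{Perturbed Reeb dynamics}

Let $\lambda_{p,q}$ be the contact form whose Reeb flow is the circle action with weights $p,q$; see \cite[\S3]{NW}. Its regular fibers are copies of $b$, and any two have linking number $pq$. The exceptional fibers $\zp,\zq$ are unknots with $\slk=-1$ and rotation numbers $q/p$, $p/q$. They satisfy $\ell(\zp,\zq)=1$, $\ell(\zp,b)=q$ and $\ell(\zq,b)=p$.

An invariant neighborhood $W$ of $b$ has Seifert framed coordinates $z,\phi\in\R/\Z$ and $u\ge0$, with $u=0$ on $b$, in which $\lambda_{p,q}=h(u)\,dz+u\,d\phi$ and $h=1-pq\,u$. For any $h$, the Reeb field of such a form is $(\partial_z-h'\partial_\phi)/(h-uh')$. We call $-h'$ the \emph{slope}.

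Fix an irrational $\theta>0$ and a number $K$. We modify $\lambda_{p,q}$ three times.
\begin{enumerate}
\item Multiply it by $1+\varepsilon H$, where $H$ is the lift of a Morse function on the base orbifold, as in \cite[\S3.2--3.4]{NW}. We take $H$ to depend only on $u$ in $W$, with its sign chosen so that the slope in $W$ moves from $pq$ toward $\theta$.
\item Change $h$ inside $W$ so that the slope is $\theta$ near $b$, lies between $\theta$ and $pq$ everywhere, and has only regular rational values. By Gray's theorem the transverse knot type is unchanged.
\item Make the form nondegenerate by a small perturbation away from $b$, which splits the Morse--Bott tori in $W$ in the usual way.
\end{enumerate}

Linking with $b$ is represented by a closed, circle invariant $1$-form $\eta$ on $S^3\setminus b$ which equals $d\phi$ on $W$. For $\lambda_{p,q}$ we have $\eta(R)=pq$. For the modified forms we therefore have $\eta(R)\ge c$ and $\F\ge c\A$, where $c>0$ does not depend on how small the first and third perturbations are. If these are small enough, every generator with $\F\le K$ consists of orbits of the following kinds:
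\begin{itemize}
\item the orbit $b$, with rotation number $\theta$;
\item $(m,n)$ cables of $b$, on tori in $W$ whose slope $n/m$ lies between $\theta$ and $pq$;
\item regular fibers, which we treat as $(1,pq)$ cables lying outside all the others;
\item the orbits $\zp,\zq$, with rotation numbers as close as we like to $q/p$, $p/q$.
\end{itemize}
In the torus framing, the relevant covers of the cables have Conley--Zehnder index $-1$, $0$ or $1$.

\subsection{The ECH index}

\begin{lemma}\label{lem:index}
Let $\alpha$ be a generator with ECH index $2k$ and $F=\F(\alpha)\le K$.
\begin{enumerate}
\item[(i)] If $\theta>pq$, then $k\ge\sum_{i\ge0}\cS^<(F-i\theta)$.
\item[(ii)] If $\theta<pq$, then $k+1\le\max_MG_M(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Seifert framings, the ECH index in $S^3$ is
\begin{equation}\label{eq:I}
I\Bigl(\prod_i\alpha_i^{m_i}\Bigr)=\sum_i\Bigl(-m_i\slk(\alpha_i)+\sum_{r=1}^{m_i}CZ(\alpha_i^r)\Bigr)+2\sum_{i<i'}m_im_{i'}\,\ell(\alpha_i,\alpha_{i'}).
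\end{equation}

\noindent\textbf{Step 1: The exceptional fibers.} Let $\zp^P\zq^Q$ be the exceptional part of $\alpha$, and put $\ell=qP+pQ$. The index $CZ(\zp^r)$ lies between $2\lceil rq/p\rceil-1$ and $2\lfloor rq/p\rfloor+1$, and similarly for $\zq$. So $I(\zp^P\zq^Q)$ is at most
\[
2\Bigl(PQ+P+Q+\sum_{r=1}^P\lfloor rq/p\rfloor+\sum_{r=1}^Q\lfloor rp/q\rfloor\Bigr)=2\Pi(\ell)-2.
\]
The equality comes from cutting the triangle $\{qx+py\le\ell\}$ in the first quadrant into the rectangle $[0,P]\times[0,Q]$ and two triangles. The lower bound is smaller by $2$ for each lattice point on the hypotenuse other than $(P,Q)$, so it equals $2\Pi^<(\ell)$.

\medskip\noindent\textbf{Step 2: The cables.} Group the cables by torus, and order the groups from $b$ outward. Define a piecewise linear function $f:[0,M]\to\R$ with $f(M)=\ell$ as follows. Its graph starts with a segment of slope $-\theta$ whose width is the multiplicity of $b$. Then, for each group of $(m,n)$ cables of total multiplicity $j$, it has a segment with edge vector $j(m,-n)$. Thus $f(0)=F$. The height $v$ of the right endpoint of a segment is the linking number of $b$ with all the orbits further out.

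An $(m,n)$ cable has $\slk=m(2g-1)+(m-1)n$. Its torus framing and its linking number with a parallel cable are both $mn$. Its linking number with an orbit $\gamma$ further out is $m\,\ell(\gamma,b)$. So the contribution of a group to \eqref{eq:I}, including its linking with everything further out, is
\[
2jm(v-g)+mnj^2+j(m+n)+e,\qquad|e|\le j.
\]
By Pick's theorem, the extreme values $e=-j$ and $e=j$ give $2\sum(\lceil f(i)\rceil-g)$ and $2\sum(\lfloor f(i)\rfloor+1-g)$. Here $i$ runs over the integers below the segment, omitting its right endpoint. For the first segment these two sums agree, and they equal the contribution of $b$, because $CZ(b^r)=2\lfloor r\theta\rfloor+1$. Altogether,
\begin{equation}\label{eq:bounds}
\sum_{i<M}\bigl(\lceil f(i)\rceil-g\bigr)+\Pi^<(\ell)\ \le\ k\ \le\ \sum_{i<M}\bigl(\lfloor f(i)\rfloor+1-g\bigr)+\Pi(\ell)-1.
\end{equation}

\noindent\textbf{Step 3: Conclusion.} Suppose that $\theta>pq$. Then $f(i)\ge F-i\theta$ and $\ell-jpq\ge F-(M+j)\theta$. For $i<M$ we also have $f(i)\ge pq\ge2g$, so $\lceil f(i)\rceil-g=\cS^<(f(i))$. The left half of \eqref{eq:bounds} now gives (i).

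Suppose that $\theta<pq$. Then $f(i)\le F-i\theta$ and $\ell-jpq\le F-(M+j)\theta$. With $J=\lfloor\ell/pq\rfloor$, \eqref{eq:gaps} gives
\[
\Pi(\ell)=\sum_{j<J}(\ell-jpq+1-g)+\cS(\ell-Jpq).
\]
The right half of \eqref{eq:bounds} now gives $k+1\le G_{M+J}(F)$.
\end{proof}

\subsection{Computation of the linking spectrum}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $t_k(\theta)$ be the least $K$ with $\max_MG_M(K)>k$. We must show that $\cl_k(b,\theta)=t_k(\theta)$.

By \eqref{eq:gaps}, $G_{M+1}(K)\le G_M(K)$ when $K<(M+1)\theta$. So $t_k\ge0$, and for $K\ge0$ only the values $M\le K/\theta$ matter. It follows that $t_k(\theta)\le t_k(\theta')\le(\theta'/\theta)\,t_k(\theta)$ for $\theta<\theta'$. Thus $t_k$ is continuous, and we may assume that $\theta$ is irrational. Also by \eqref{eq:gaps},
\begin{equation}\label{eq:large}
\max_MG_M(K)=\sum_{m\ge0}\cS(K-m\theta)\qquad\text{if }\theta\ge2g-1,
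\end{equation}
the maximum being attained at $M=\lfloor K/\theta\rfloor$ when $K\ge0$. In particular $t_k(pq)=N_k(p,q)$.

\medskip\noindent\textbf{Step 1: Bounds from the index.} Take $K>\cl_k(b,\theta)$, and a cycle representing $\zeta_k$ with $\F\le K$ for the contact form constructed above. Lemma \ref{lem:index} applies to all of its generators. It gives $\cl_k\le t_k$ if $\theta>pq$, and $\cl_k\ge t_k$ if $\theta<pq$. By monotonicity in $\theta$, both one-sided limits of $\cl_k$ at $pq$ equal $N_k(p,q)$. We may therefore use Proposition \ref{prop:ell}(i) with either of $\theta_\pm$ equal to $pq$. Put $a=|\theta-pq|$.

\medskip\noindent\textbf{Step 2: The upper bound for $\theta<pq$.} We have $\cl_k(b,\theta)\le N_{k+j}(p,q)-N_j(1,a)$ for all $j$. Suppose that $k<G_M(K)$. Put $D=Mpq+\lfloor K-M\theta\rfloor$, and let $j$ be the number of terms of $N(1,a)$ less than $D-K$. The integer $\lceil D-K-ma\rceil$ is nonnegative for $m<M$ and nonpositive for $m\ge M$. Hence
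\[
j=\sum_{m<M}\bigl(D-mpq-\lfloor K-m\theta\rfloor\bigr).
\]
By \eqref{eq:gaps},
\[
\Pi(D)\ge\sum_{m<M}(D-mpq+1-g)+\cS(K-M\theta)=j+G_M(K)>j+k.
\]
So $N_{k+j}(p,q)\le D$, while $N_j(1,a)\ge D-K$. Therefore $\cl_k\le K$.

\medskip\noindent\textbf{Step 3: The lower bound for $\theta>pq$.} We have $\cl_{i+j}(b,\theta)\ge N_i(p,q)+N_j(1,a)\ge0$ for all $i,j$. Given $K\ge0$, put
\[
M=\lfloor K/\theta\rfloor,\qquad D=Mpq+\min\bigl(\lfloor K-M\theta\rfloor,\,pq-1\bigr).
\]
Let $i=\Pi(D)$, and let $j$ be the number of terms of $N(1,a)$ which are at most $K-D-1$. Then $N_i(p,q)+N_j(1,a)>K$, so $\cl_k>K$ for all $k\ge i+j$. Moreover
\[
i=\sum_{m\le M}\cS(D-mpq),\qquad j=\sum_{m\le M}\bigl(\lfloor K-m\theta\rfloor-(D-mpq)\bigr).
\]
For each $m\le M$, either $D-mpq=\lfloor K-m\theta\rfloor$, or $\lfloor K-m\theta\rfloor\ge D-mpq\ge2g-1$. So \eqref{eq:gaps} gives $i+j=\sum_m\cS(K-m\theta)$. By \eqref{eq:large}, this proves $\cl_k\ge t_k$.
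\end{proof}

\section{The ECH linking spectrum of a transverse knot}\label{s:knots}

In proving Theorem \ref{thm:main} we may assume that $\theta$ is irrational, since both bounds are continuous in $\theta$.

\subsection{Crossing changes and the upper bound}

Fix $k$ and $\theta>0$. Put $K=N_k(1,\theta)$ and $M=\lfloor K/\theta\rfloor+1$, so that
\begin{equation}\label{eq:count}
k+1\le\sum_{m<M}\bigl(\lfloor K-m\theta\rfloor+1\bigr).
\end{equation}
For $T(p,q)$ we have $\sigma=g$, and \eqref{eq:count} gives $G_M(K+g)>k$. So the upper bound holds for standard positive torus knots, by Theorem \ref{thm:torus}.

Etnyre and Golla \cite[Lem.~3.6 and its proof]{EG} show that any transverse knot, written as a closed $n$-braid, can be turned into a standard $T(n,mn+1)$ by repeatedly inserting squares of braid generators. We may take $n\ge2$ and $m\ge1$. Each insertion turns a knot $b_-$ into a knot $b_+$ with $\sigma(b_+)=\sigma(b_-)+1$, and its trace is a cylinder as in Proposition \ref{prop:ell}(ii). So it suffices to show that the upper bound for $b_+$, for all indices and rotation numbers, implies the upper bound for $b_-$.

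Letting $\theta_+$ decrease to $\theta+4$ in Proposition \ref{prop:ell}(ii), we get
\[
\cl_k(b_-,\theta)\le\sigma(b_-)+1+N_{k+j}(1,\theta+4)-2N_j(1,1).
\]
Take $j=M(2M+1)$, so that $N_j(1,1)=2M$. By \eqref{eq:count}, the number of terms of $N(1,\theta+4)$ which are at most $K+4M-1$ is at least
\[
\sum_{m<M}\bigl(\lfloor K-m\theta\rfloor+1+4(M-m)-1\bigr)\ge k+1+j.
\]
Hence $N_{k+j}(1,\theta+4)\le K+4M-1$, and $\cl_k(b_-,\theta)\le\sigma(b_-)+K$, as required.

\subsection{Zero surgery and the lower bound}

\begin{proposition}\label{prop:anchor}
There is an integer $k_0$, depending only on the smooth knot type of $b$, such that $\cl_{k_0}(b,\theta)\ge\sigma$ for every irrational $\theta>0$.
\end{proposition}

\begin{proof}
We use inverse Weinstein surgery; see \cite[\S2]{EM}. For a Legendrian knot $L\subset(Y,\xi)$, there is a Weinstein cobordism with a single $2$-handle, whose positive boundary is $(Y,\xi)$ and whose negative boundary is contact $(+1)$-surgery on $L$. The smooth surgery coefficient is $\tb(L)+1$. The cocore is a Liouville invariant Lagrangian disk with boundary $L$, and it induces the surgery framing on $L$.

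\medskip\noindent\textbf{Step 1: Making $b$ loose.} Let $L_1\subset S^3$ be a Legendrian $T(2,5)$ with $\tb=1$, obtained from the one with $\tb=3$ by a stabilization of each sign. Let $X_1$ be the associated cobordism. Its negative boundary $Y_1$ is $+2$ surgery on $T(2,5)$, and its intersection form is $\langle-2\rangle$. Since $L_1$ is stabilized, $Y_1$ is overtwisted; see e.g.\ \cite{EKO}.

Choose a Darboux ball in $Y_1$ which avoids an overtwisted disk and the attaching circle of the handle. The Liouville flow carries it to a Darboux ball in $S^3$, and we isotope $b$ into that ball. The flow lines through $b$ then form a symplectic cylinder in $X_1$, whose negative end is a copy of $b$ with overtwisted complement in $Y_1$.

\medskip\noindent\textbf{Step 2: A symplectic disk.} Let $L_0\subset Y_1$ be a Legendrian approximation of $b$, with $\tb=-1-n$ for some $n\ge0$ and rotation number $r$. It is loose. By \cite[Thm.~1.4]{Et}, loose Legendrian knots in a null-homologous knot type realize all classical invariants with odd sum, and are determined by them up to a contactomorphism smoothly isotopic to the identity. So $L_0$ is the $n$-fold negative stabilization of a knot $L$ with $\tb=-1$ and rotation number $r+n$. Negative stabilization does not change the transverse pushoff, so the pushoff of $L$ is $b$.

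Let $X_2$ be the cobordism associated to $L$. Its negative boundary is $Y_2=Y_1\#S^3_0(b)$. On the completed cocore, choose a $1$-form $\beta$ with $d\beta>0$ which equals $e^sd\vartheta$ on the end, where $\vartheta$ parametrizes $L$. In a Weinstein neighborhood, the graph of a small multiple of $\beta$ is symplectic, and its end is the cylinder over the transverse pushoff of $L$.

Join this disk to the cylinder of Step 1. We obtain an exact cobordism $X=X_1\cup X_2$, with positive boundary $S^3$ and negative boundary $Y_2$, containing a symplectic disk $S$ with a positive end on $b$. The disk induces the Seifert framing $\tau$ on $b$, so $S\bullet S=\theta>0$. The diffeomorphism type of $X$ depends only on the smooth knot type of $b$.

\medskip\noindent\textbf{Step 3: Intersection numbers.} Let $\Sigma$ be a Seifert surface for $b$ in the Darboux ball. The class $[\Sigma]-[S]\in H_2(X)$ is represented by the capped Seifert surface $\widehat\Sigma\subset Y_2$. Intersecting a class $Z$ from $\alpha$ to $\beta$ with the two representatives gives $\ell(\alpha,b^\tau)-Z\cdot S^\tau=[\beta]\cdot\widehat\Sigma$. Thus
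\[
Z\bullet S=\F(\alpha)-[\beta]\cdot\widehat\Sigma.
\]
Relative to $\tau$, the Chern class of $TX$ evaluates to $-\slk(b)$ on $\Sigma$ and to $\chi(S)=1$ on $S$. So the contact structure $\xi_2$ on $Y_2$ has $\langle c_1(\xi_2),\widehat\Sigma\rangle=-2\sigma$. If $c_1(\xi_2)+2\operatorname{PD}[\beta]$ is torsion, it follows that $[\beta]\cdot\widehat\Sigma=\sigma$.

Suppose that $\Phi_X\zeta_{k_0}$ has a nonzero component in a torsion spin-c structure. By Lemma \ref{lem:pos}, every cycle representing $\zeta_{k_0}$ then has a generator with $\F\ge\sigma$. It remains to find such a $k_0$, and this is a question about the smooth cobordism $X$.

\medskip\noindent\textbf{Step 4: Nonvanishing of the cobordism map.} We use three facts about the monopole group $\HMb$, which is a vector space over $(\Z/2)[U^{-1},U]]$.
\begin{itemize}
\item If $b_1(Y)\le1$, it has dimension $2^{b_1(Y)}$ in each torsion spin-c structure, and it vanishes in the others \cite[Thm.~35.1.1]{KM}.
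\item The $2$-handle maps among the $\infty$, $-1$ and $0$ surgeries on a knot form an exact triangle \cite[Thm.~2.4]{KMOS}.
\item On a cobordism with $b_1=b^+=0$ between rational homology spheres, each spin-c structure induces an isomorphism between the corresponding summands, of degree $c_1^2/4$ plus a constant \cite[Prop.~2.6]{KMOS}.
\end{itemize}
For $b\subset Y_1$, the three groups in the triangle have dimensions $2$, $2$ and $4$. By exactness, the map $\HMb(Y_2)\to\HMb(Y_1)$ induced by $X_2$ is onto. On $X_1$ there is a unique spin-c structure with $c_1=0$, and its map has strictly larger degree than all the others. So $\HMb(Y_1)\to\HMb(S^3)$ is nonzero. Hence $X$ induces a nonzero map on $\HMb$.

The natural map $\widehat{HM}_\bullet\to\HMb$ commutes with cobordism maps. In each torsion spin-c structure it is an isomorphism in sufficiently negative degrees. So $\widehat{HM}_\bullet(Y_2)\to\widehat{HM}_\bullet(S^3)$ is nonzero on some torsion summand. Its adjoint is $\Phi_X$, and this provides $k_0$.
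\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound was proved above. For irrational $0<\theta'<\theta$, Propositions \ref{prop:ell}(i) and \ref{prop:anchor} give $\cl_{k_0+j}(b,\theta)\ge\sigma+N_j(1,\theta-\theta')$. Letting $\theta'\to0$ proves the lower bound.

If $\theta<0<\theta'$ are irrational, then Proposition \ref{prop:ell}(i) and the upper bound give
\[
\cl_k(b,\theta)\le\sigma+N_{k+j}(1,\theta')-N_j(1,\theta'-\theta).
\]
Since $N_j(1,a)\sim\sqrt{2ja}$, the right side tends to $-\infty$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weyl}]
The number of terms of $N(1,\theta)$ which are at most $K$ is
\[
\sum_{m\le K/\theta}\bigl(\lfloor K-m\theta\rfloor+1\bigr)=\frac{K^2}{2\theta}+O(K).
\]
For irrational $\theta$, equidistribution of $m\theta$ modulo $1$ refines the error term to $\frac{1+\theta}{2\theta}K+o(K)$. So $N_k(1,\theta)=\sqrt{2k\theta}+O(1)$, and in the irrational case $N_k(1,\theta)=\sqrt{2k\theta}-\frac{1+\theta}2+o(1)$. A bounded shift of $k$ changes $\sqrt{2k\theta}$ by $o(1)$.
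\end{proof}

\section{ECH spectral invariants and Reeb dynamics}\label{s:dyn}

\subsection{The action spectrum and time changes}

Fix a torsion spin-c structure on a closed connected oriented three-manifold. Its group $\widehat{HM}^*$ contains nonzero homogeneous classes $\zeta_k$ with $U\zeta_{k+1}=\zeta_k$; see \cite[\S2]{CGH}. For nondegenerate $\lambda$, let $c_k(\lambda)$ be the least $L$ such that $\zeta_k$ is represented by a cycle whose generators have action at most $L$. These numbers extend continuously to degenerate forms. They satisfy $c_k(f\lambda)\le(\max f)\,c_k(\lambda)$, and the Weyl law \cite[Thm.~1.3]{CHR} states that
\[
\lim_{k\to\infty}\frac{c_k(\lambda)^2}{2k}=\vol(\lambda).
\]
For a path $(\lambda_t)_{t\in[0,1]}$ of contact forms with Reeb fields $R_t$, Gray's theorem gives
\begin{equation}\label{eq:gray}
\bigl|\log c_k(\lambda_1)-\log c_k(\lambda_0)\bigr|\le\max|\dot\lambda_t(R_t)|.
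\end{equation}

We call $\lambda_1$ a \emph{time change} of $\lambda_0$ if the two forms induce the same orientation and have positively proportional Reeb fields. Then $d\lambda_1$ is pointwise a positive multiple of $d\lambda_0$. The two forms have the same Reeb currents, with actions $\A_0$ and $\A_1$. By Stokes' theorem, neither action increases along holomorphic currents in the symplectization of either form.

\begin{lemma}\label{lem:time}
Let $\lambda_1$ be a time change of a nondegenerate form $\lambda_0$. Every cycle in $ECC(\lambda_0)$ representing $\zeta_k$ has a generator with $\A_1\ge c_k(\lambda_1)$.
\end{lemma}

\begin{proof}
The forms $\lambda_t=(1-t)\lambda_0+t\lambda_1$ are time changes of $\lambda_0$. Let $t(s)$ vary slowly from $1$ for $s\ll0$ to $0$ for $s\gg0$, and put $\lambda^s=\lambda_{t(s)}$. Then
\[
d(e^s\lambda^s)=e^s\bigl(ds\wedge(\lambda^s+\partial_s\lambda^s)+d\lambda^s\bigr)
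\]
is symplectic on $\R\times Y$. The plane spanned by $\partial_s$ and $R_0$ is symplectic, and its symplectic complement is $\ker ds\cap\ker(\lambda^s+\partial_s\lambda^s)$. Choose $J$ in (E1) preserving both planes. The form $d\lambda_1$, pulled back from $Y$, has the first plane as its kernel and is positive on the second. So it is nonnegative on all holomorphic curves, and $\A_1$ does not increase along broken curves. The cobordism is a product, so its map takes $\zeta_k$ to $\zeta_k$. Now apply (E1).
\end{proof}

\subsection{Dehn filling along the Reeb flow}\label{ss:fill}

Let $B$ and $y$ be as in Theorem \ref{thm:link}, and fix a small $\epsilon>0$. We make the following construction at each component $b$ of $B$. Write $T$, $\theta$, $l$ and $\mu$ for its action, rotation number, longitude and meridian.

\medskip\noindent\textbf{Step 1: Coordinates.} Near $b$ we can write $\lambda=f\cdot(T\,dz+u\,d\phi)$, where $z,\phi\in\R/\Z$, $u$ is $\pi$ times the squared radius, and $f=1$ and $df=0$ along $b$. Replacing $u$ by $fu$ gives $\lambda=H\,dz+u\,d\phi$, where $H=T-u\,a(z,\phi)+O(u^{3/2})$ is a smooth function of $(z,\phi,\sqrt u)$. For any form of this shape,
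\begin{equation}\label{eq:R}
R=\frac{\partial_z-H_u\partial_\phi+H_\phi\partial_u}{H-uH_u}.
\end{equation}

The flow of $\partial_z+a\partial_\phi$ on the torus has rotation number $\theta$. Let $\phi_t(z,\phi)$ be its second component on the universal cover, and put $\psi=\frac1N\int_0^N\phi_t\,dt$. Then $\psi-\phi$ is periodic and $\psi_\phi>0$. Moreover $\psi_z+a\psi_\phi=(\phi_N-\phi)/N$ tends to $\theta$ uniformly as $N\to\infty$. On the complement of $b$, replace $(\phi,u)$ by $(\psi,u/\psi_\phi)$. This preserves the shape of $\lambda$ and replaces $a$ by $\psi_z+a\psi_\phi$.

So for some irrational $\theta'$ within $\epsilon$ of $\theta$ and some $u_0\le1$, on $\{0<u\le u_0\}$ we have
\[
H=T-\theta'u-G,\qquad|G|\le\epsilon u,\quad|G_u|\le\epsilon,\quad G_\phi=O(u).
\]
If $b$ is elliptic and $\theta$ is irrational, the linearized flow is conjugate to a rigid rotation. In that case we take $\theta'=\theta$, $G=O(u^{3/2})$ and $G_u=O(u^{1/2})$.

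\medskip\noindent\textbf{Step 2: The filled manifold.} Let $\chi:\R\to[0,1]$ vanish on $(-\infty,\frac12]$, equal $1$ on $[1,\infty)$, and satisfy $|\chi'|\le3$. For small $\delta>0$, replace $H$ by
\[
H^\delta=T-\theta'u-\chi(u/\delta)\,G.
\]
Uniformly in $\delta$, we have $|H^\delta_u+\theta'|\le4\epsilon$, $|H^\delta-uH^\delta_u-T|\le5\epsilon$ and $H^\delta_\phi=O(u)$.

Choose a rational number $r=n/m>\theta'$ in lowest terms with $m>0$, and put $u_1=T/(r-\theta')$. Extend the form to $-u_1\le u\le0$ by $H^\delta=T-\theta'u$. It vanishes on $m\partial_z+n\partial_\phi$ exactly at $u=-u_1$. Collapsing the orbits of this vector field there is a contact cut \cite{Le}, and it yields a closed contact manifold $(Y_r,\lambda^\delta)$.

The added solid torus $\{u\le0\}$ has volume $Tu_1$. Its only simple orbit is its core $b^*$, which is nondegenerate and has action $u_1/m$. We write $\lambda'$ for a nondegenerate perturbation of $\lambda^\delta$ supported away from $\{u\le\delta/4\}$. It will be chosen last, and as $C^\infty$-small as needed.

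\medskip\noindent\textbf{Step 3: The deformation.} Represent $y$ on $Y\setminus B$ by a closed form $\eta$ which equals $\eta_0=y(l)\,dz+y(\mu)\,d\phi$ for $0<u\le u_0$. Put $\kappa=(y(l)+\theta'y(\mu))/T$. Extend $\eta$ over the added solid torus by
\[
\eta=\beta(u)\,\eta_0+(1-\beta(u))\,\kappa\lambda^\delta,
\]
where $\beta=1$ near $0$ and $\beta=0$ for $u\le-\min(1,u_1/2)$. When $u_1\ge2$, we take $\beta$ independent of $r$. The form $\eta$ is smooth and independent of $\delta$.

On the added solid torus $\eta_0(R)=\kappa$, so $\eta(R)=\kappa$ and $d\eta(R,\cdot)=0$ there. Elsewhere $\eta$ is closed. Hence $\lambda'+s\eta$ is a time change of $\lambda'$ for small $|s|$. The allowed range of $s$ is independent of $\delta$, and also of $r$ when $u_1\ge2$.

Stokes' theorem gives $\int_{Y\setminus B}\eta\wedge d\lambda^\delta=\sum y(\mu)T$, summed over the components of $B$. Therefore $V_s=\lim_{\delta\to0}\vol(\lambda^\delta+s\eta)$ is given by
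\begin{equation}\label{eq:Vs}
V_s=\vol(\lambda)+\sum Tu_1+2s\sum\bigl(y(\mu)T+\kappa Tu_1\bigr)+s^2\int_{Y_r}\eta\wedge d\eta.
\end{equation}

\begin{lemma}\label{lem:unif}
Fix $r$ and a small $s$.
\begin{enumerate}
\item[(i)] Given $\epsilon_1>0$, there are $k_1$ and $\delta_1$ such that $|c_k(\lambda'+s\eta)^2/2k-V_s|<\epsilon_1$ for all $k\ge k_1$ and $\delta\le\delta_1$, provided $\lambda'$ is close enough to $\lambda^\delta$.
\item[(ii)] Given $L$, if $\delta$ is small, then every orbit of $\lambda^\delta$ of action at most $L$ is an orbit of $\lambda$ in $Y\setminus B$ or lies in one of the regions $\{u<u_0\}$. If $b$ is elliptic and $\theta$ is irrational, an orbit which is not of the first kind and lies in the region of $b$ covers $b^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The forms $\lambda^\delta+s\eta$ and $\lambda^{\delta_1}+s\eta$ differ by $O(\delta_1)\,dz$. Along the linear path between them the forms are contact, and $dz(R)$ is uniformly bounded. By \eqref{eq:gray}, the ratio of their spectral numbers is $1+O(\delta_1)$, uniformly in $k$ and $\delta$. Apply the Weyl law to $\lambda^{\delta_1}+s\eta$, and use \eqref{eq:gray} again to pass to $\lambda'$.

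(ii) An orbit which avoids the regions $\{u<\delta\}$ is an orbit of $\lambda$. By \eqref{eq:R}, $|\dot u|\le C|u|$ with $C$ independent of $\delta$. So an orbit of action at most $L$ which meets $\{u<\delta\}$ stays in $\{u\le e^{CL}\delta\}$. In the irrational elliptic case, $H^\delta_u+\theta$ tends to $0$ uniformly on this set as $\delta\to0$. A closed orbit there, disjoint from $b^*$, would give a rational number close to $\theta$ with denominator bounded in terms of $L$. This is impossible for small $\delta$.
\end{proof}

By the Arzel\`a--Ascoli theorem, each orbit of $\lambda'$ of action at most $L$ is $C^1$-close to such an orbit of $\lambda^\delta$. So strict bounds on $\int_\gamma\eta/\A(\gamma)$ for these orbits pass from $\lambda^\delta$ to $\lambda'$.

\subsection{Action and linking}

\begin{proof}[Proof of Theorem \ref{thm:link}]
Since we may replace $y$ by $-y$, it suffices to prove the right-hand inequality. Suppose instead that
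\[
\sup_\gamma\frac{y(\gamma)}{\A(\gamma)}<\rho<\frac{\sum y(\mu)T}{\vol(\lambda)}.
\]
By \eqref{eq:R}, on each region $\{u<u_0\}$ we have $\eta(R)=y(b)/T+O(\epsilon)$, uniformly in $r$ and $\delta$. Choose $\epsilon$ so that this is less than $\rho$.

Take the slopes $r$ large, so that the numbers $u_1$ are small. By \eqref{eq:Vs}, the derivative of $\sqrt{V_s/V_0}$ at $s=0$ then exceeds $\rho$. Fix a small $s>0$ with $\sqrt{V_s/V_0}>1+s\rho>0$. Lemma \ref{lem:unif}(i) gives $k$ and $L$ such that, for all small $\delta$,
\[
c_k(\lambda')<L,\qquad c_k(\lambda'+s\eta)>(1+s\rho)\,c_k(\lambda').
\]

Now choose $\delta$ and $\lambda'$ so that, by Lemma \ref{lem:unif}(ii), every orbit of $\lambda'$ of action at most $L$ satisfies $\int_\gamma\eta<\rho\A(\gamma)$. Represent $\zeta_k$ by a cycle for $\lambda'$ whose generators have action at most $c_k(\lambda')$. With respect to $\lambda'+s\eta$, each of them has action at most $(1+s\rho)\,c_k(\lambda')$. This contradicts Lemma \ref{lem:time}.
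\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Let $B=b$ and let $y$ be intersection with $\Sigma$, so that $y(l)=0$, $y(\mu)=1$ and $\kappa=\theta/T$. By Theorem \ref{thm:link}, it suffices to show that $\kappa$ lies in the interval. If it does not, then for some $\epsilon_0>0$ and one choice of sign,
\begin{equation}\label{eq:gap}
\pm\bigl(\ell(\gamma,b)-\kappa\A(\gamma)\bigr)>\epsilon_0\A(\gamma)\qquad\text{for all }\gamma\ne b.
\end{equation}
This time we take $r=n/m$ slightly larger than $\theta$, so that $u_1$ is large and $|r|$ is bounded away from $0$. The constants $C$ and $C'$ below are independent of $r$, $k$ and $\delta$.

\medskip\noindent\textbf{Step 1: Two contact forms.} Put $\lambda_0=\lambda'$ and $\lambda_1=\lambda'+s(\eta-\kappa\lambda')$. Here $s$ has the sign in \eqref{eq:gap}, is independent of $r$, and is so small that $\lambda_1$ is a time change of $\lambda_0$ with $\A_0\le2\A_1$. The two forms agree on $\{u\le-1\}$, so both have volume $Tu_1+O(1)$.

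Put $A=\sqrt{2kTu_1}$ and $k'=k-\lfloor k/u_1\rfloor$. The form $\lambda_1$ is a constant multiple of one covered by Lemma \ref{lem:unif}(i). So for large $k$ and all small $\delta$,
\[
c_k(\lambda_1)\le(1+C/u_1)A,\qquad c_{k'}(\lambda_0)\ge(1-C/u_1)A.
\]
Given $k$, choose $\delta$ and $\lambda'$ using Lemma \ref{lem:unif}(ii), so that \eqref{eq:gap} holds for all simple orbits $\gamma\ne b^*$ of $\lambda_0$ with action at most $2(1+C/u_1)A$.

\medskip\noindent\textbf{Step 2: A chain of currents.} Define the $U$ map for $\lambda_1$ using a base point in $\{-u_1<u<0\}$. Let $x$ be a cycle for $\lambda_1$ representing $\zeta_k$, with $\A_1\le c_k(\lambda_1)$ on its generators. By Lemma \ref{lem:time}, with the roles of the two forms exchanged, $U^{k-k'}x$ has a generator with $\A_0\ge c_{k'}(\lambda_0)$. Hence there are generators $\alpha_k,\dots,\alpha_{k'}$, each joined to the next by a holomorphic current through the base point, such that $\alpha_k$ appears in $x$ and $\A_0(\alpha_{k'})\ge c_{k'}(\lambda_0)$.

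Write $\alpha_i=(b^*)^{j_i}\gamma_i$, where $\gamma_i$ does not contain $b^*$, and put $\ell_i=y(\gamma_i)$. Neither action increases along the chain, and $\A_0(b^*)=\A_1(b^*)$. So \eqref{eq:gap} gives
\[
(1-C/u_1)A\le\A_0(\alpha_i)\le\A_1(\alpha_i)-|s|\epsilon_0\A_0(\gamma_i)\le(1+C/u_1)A-|s|\epsilon_0\A_0(\gamma_i).
\]
Since $\eta(R)$ is bounded, it follows that $\A_0(\gamma_i)$, $|\ell_i|$ and $|j_iu_1/m-A|$ are all at most $C'A/u_1$.

\medskip\noindent\textbf{Step 3: Counting.} The class $y$ takes the value $n$ on the collapsed circles, so modulo $n$ it extends over $Y_r$. The $\alpha_i$ are homologous, so $j_i$ determines $\ell_i$ modulo $n$. The number of possible pairs $(j_i,\ell_i)$ is therefore at most
\[
\Bigl(\frac{2C'Am}{u_1^2}+1\Bigr)\Bigl(\frac{2C'A}{|n|u_1}+1\Bigr)=\frac{8C'^2T}{|r|\,u_1^2}\,k+O(\sqrt k),
\]
where the error term depends on $r$. If $r$ was chosen with $u_1$ large enough, and then $k$ was chosen large, this is less than $k/u_1$. The chain has more than $k/u_1$ terms. So $(j_i,\ell_i)=(j_{i'},\ell_{i'})$ for some $i>i'$.

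\medskip\noindent\textbf{Step 4: A contradiction.} Let $\mathcal C$ be the sum of the currents between $\alpha_i$ and $\alpha_{i'}$. For a regular value $v\in(-u_1,0)$ of $u$ on $\mathcal C$, the slice $\mathcal C\cap\{u=v\}$ is compact, and it defines a homology class on the torus $\{u=v\}$. Since $j_i=j_{i'}$, this class vanishes in the solid torus, so it is a multiple of $(m,n)$. Since $\ell_i=\ell_{i'}$, the class $y$ vanishes on it. As $n\ne0$, it is zero.

The form $\lambda_0$ is closed on each of these tori. By Stokes' theorem, $d\lambda_0$ integrates to zero over the part of $\mathcal C$ between any two such slices. But $d\lambda_0$ is nonnegative on $\mathcal C$, and it is positive on a dense subset of each component other than the trivial cylinders. No closed orbit passes through the base point, so $\mathcal C$ has a nontrivial component through it. This is a contradiction.
\end{proof}

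\end{document}
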